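\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\QED}{\hfill{\it Q.E.D.}}

\title{\textbf{Twofold Comparisons and the Limits of Budget-Feasible Clock Auctions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer with a fixed budget hires from $n$ sellers with private costs. Balkanski, Garimidi, Gkatzelis, Schoepflin and Tan asked whether clock auctions serve her as well as general strategy-proof mechanisms. We answer the question, up to constant factors, for fractionally subadditive valuations. Deterministic clock auctions, and all deterministic obviously strategy-proof mechanisms, lose a factor $\Omega(\log n/\log\log n)$ in the worst case. This bound is tight, whereas deterministic sealed bids lose only a constant. We also construct a randomized clock auction that loses only a constant. Both proofs compare the worst case of one alternative with the best case of another.
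\end{abstract}

\section{Introduction}

A buyer who wants to know whether a supplier would work for less can lower her offer, but she risks losing him. Descending clock auctions gather all their information in this way. They are easy for sellers to play, since a seller only has to compare a price with his cost. In this paper, we determine what this simplicity costs a buyer with a hard budget.

We work in the procurement model of Singer (2010). Balkanski et al.\ (2022) gave deterministic clock auctions that obtain a constant fraction of the optimal value when the buyer's valuation is submodular. For subadditive valuations their auction loses a factor $O(\log n/\log\log n)$, where $n$ is the number of sellers. They asked whether the best clock auctions can be separated from the best strategy-proof mechanisms. To our knowledge, no superconstant lower bound was known for these valuations. Nor was a constant-factor clock auction known, even a randomized one, for the intermediate class of fractionally subadditive (XOS) valuations.

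For XOS valuations, with no limit on computation, the optimal ratios turn out to be as follows.
\begin{center}
\begin{tabular}{l|cc}
 & deterministic & randomized\\ \hline
strategy-proof & $\Theta(1)$ & $\Theta(1)$\\
clock, or obviously strategy-proof & $\Theta(\log n/\log\log n)$ & $\Theta(1)$
\end{tabular}
\end{center}
Our contributions are in the second row: the deterministic lower bound (Theorem~\ref{thm:lower}) and the randomized upper bound (Theorem~\ref{thm:upper}). The first also shows that the subadditive auction of Balkanski et al.\ is optimal, up to a constant, among deterministic clock auctions.

Obvious strategy-proofness has a counterpart in decision theory. Echenique, Miyashita, Nakamura, Pomatto and Vinson (2022) study \emph{twofold} preferences, which rank an act $f$ above an act $g$ when
\begin{equation}\label{eq:twofold}
\min_{\mu\in C}\int u(f)\,d\mu>\max_{\mu\in D}\int u(g)\,d\mu .
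\end{equation}
The two acts are judged under different scenarios. Their key observation is that such a ranking always passes through a constant act, so it does not depend on how $f$ and $g$ are aligned across states.

In the lower bound, twofold comparisons appear as constraints. They govern the sellers' incentives, and they also govern the buyer, who must pay for the highest costs she has not ruled out while competing with the optimum at the lowest. In the upper bound, one step can be read as such a comparison. The buyer forecasts from a random sample of sellers, and the truth can fall short of her forecast in some states. We show that the truth nevertheless dominates a discounted forecast in a twofold sense. Such a ranking survives the bias she creates by pursuing the most promising forecast.

\subsection{Related Literature}

Bei et al.\ (2017) gave a randomized sealed-bid mechanism with a constant ratio for XOS valuations. Anagnostides et al.\ (2026) obtain a constant for subadditive valuations, and Han and Lu (2026) obtain $3.796$ for monotone submodular ones. The lower bounds we know of for these classes, such as the $1+\sqrt2$ of Chen et al.\ (2011), are constants unless computation is restricted.

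Clock auctions were formalized by Milgrom and Segal (2020), and obvious strategy-proofness by Li (2017). Their limits have mostly been studied when a seller maximizes welfare. D\"utting et al.\ (2017) use an adversary who fixes values as bidders leave, as we do. Feldman et al.\ (2022) use sampling, and two recent preprints (arXiv:2612.15114 and arXiv:2612.30975) show that no constant is attainable in that problem even with randomization. Ron (2024) and Ron and Schoepflin (2025) study combinatorial auctions. These papers have no budget on payments, and Theorem~\ref{thm:upper} shows that procurement behaves differently.

Our randomized auction borrows three techniques. We use a concentration inequality of Maurey (1991). We control adaptive choices by their description length, as in Dwork et al.\ (2015). And we describe a set cheaply by pointing to the first suitable entry of a random list, as in H\aa stad and Wigderson (2007).

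\section{Model and Incentives}

There is a set $N$ of $n\ge2$ sellers. Seller $i$ has a private cost $c_i\in[0,1]$, and the budget is $1$. For a vector $a$ we write $a(S)=\sum_{i\in S}a_i$. The buyer's valuation $v$ is public. It is \emph{XOS} if
\[
v(S)=\max_{a\in\calA}a(S)
\]
for a finite set $\calA\subseteq\R_+^N$ of \emph{clauses}. XOS valuations are monotone and subadditive. The benchmark is $\OPT(c)=\max\{v(S):c(S)\le1\}$.

\subsection{Mechanisms}

A \emph{deterministic mechanism} is an extensive game of finite length, with perfect information and no chance moves, together with a prescribed strategy for each seller and each cost. It may depend on $v$ in any way. A terminal node specifies a hired set $H$ and payments. Under prescribed play, hired sellers receive at least their costs, the others receive nothing, and payments total at most $1$.

The mechanism has \emph{ratio} $\rho$ if $v(H)\ge\OPT(c)/\rho$ for all $c$. A \emph{randomized mechanism} is a lottery over deterministic ones, and its ratio is defined using $\E v(H)$.

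For a node $h$, let $\Theta_k(h)$ be the set of costs of seller $k$ whose strategies are consistent with reaching $h$. If $i$ moves at $h$, his \emph{states} are the elements of $\prod_{k\ne i}\Theta_k(h)$. For $\gamma,\gamma'\in\Theta_i(h)$, let $f_{\gamma,\gamma'}$ be the act that gives, in each state, his profit when his cost is $\gamma$ and he plays the strategy of $\gamma'$.

\begin{definition}
A mechanism is \emph{obviously strategy-proof} (OSP) if
\begin{equation}\label{eq:osp}
\inf f_{\gamma,\gamma}\ge\sup f_{\gamma,\gamma'}
\end{equation}
whenever $i$ moves at $h$ and $\gamma,\gamma'\in\Theta_i(h)$ take different actions there.\footnote{Li's definition implies this condition. Perfect information is without loss of generality; see Mackenzie (2020).}
\end{definition}

This is the weak form of \eqref{eq:twofold} with all priors allowed.

In a \emph{clock auction}, every seller starts at price $1$. The buyer lowers individual prices adaptively, and a seller leaves for good when his price falls below his cost. At the end she hires an affordable set of the remaining sellers at their last prices. Clock auctions are OSP, because the constant act $0$ separates the two sides of \eqref{eq:osp}.

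\subsection{Discussion}

An OSP mechanism can do more than lower prices. It can also make a low offer that the seller may safely refuse, provided that acceptance binds the buyer. The next lemma captures both possibilities. It is a form of the structure found by Li (2017) in binary allocation problems.

\begin{lemma}\label{lem:split}
Let seller $i$ move at node $h$ of an OSP mechanism. Suppose the costs in a finite set $\Gamma\subseteq\Theta_i(h)$ do not all take the same action. Then either he is hired in every state when his cost is $\min\Gamma$, or he is hired in no state when his cost is $\max\Gamma$.
\end{lemma}

The buyer faces a twofold comparison of her own. If profiles $c^+$ and $c^-$ lead to the same terminal node, ratio $\rho$ requires
\begin{equation}\label{eq:buyer}
c^+(H)\le1\quad\text{and}\quad\rho\,v(H)\ge\OPT(c^-).
\end{equation}
Her choice is priced pessimistically, and its competitor optimistically.

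\subsection{An Illustration in Hiring}

Suppose a project needs a few managers and many assistants, and any applicant can fill either role. Assistants are worth hiring only at a low wage. Offering that wage drives away applicants who would have accepted a manager's wage, so the buyer should shield some of them from it. However, the right managers depend on which assistants are available, and she learns this only by making the low offer.

With two ranks she can give up on one and lose a factor of two. With many ranks, the difficulty can recur at every one.

\section{Impossibility Theorem}

Our first result shows that a deterministic buyer cannot avoid this difficulty.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is an XOS valuation on $n$ sellers for which every deterministic OSP mechanism has ratio at least
\[
\frac{\ln n}{50\ln\ln n}.
\]
\end{theorem}

Appendix~\ref{app:lower} contains the proof, which runs as follows. A clause consists of $L$ teams of geometrically increasing size, each worth one unit. The clauses are the paths of a tree. Each node carries a team, and a pool from which all later teams are drawn. Later teams on one branch barely meet the pools of competing branches.

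An adversary lets sellers drop out until they contain a whole team. It then reveals that the remaining sellers in a pool attached to this team are cheaper than the rest, and repeats the process inside that pool. Thus the buyer finds cheap sellers only after losing the team that complements them. Binding offers are handled by using many copies of the construction. The adversary accepts the first binding offer in a copy and abandons that copy, and the budget runs out before the copies do. In the end \eqref{eq:buyer} applies with $v(H)\le4$ and $\OPT(c^-)\ge L$, while $n=L^{O(L)}$.

\section{Connections to Other Mechanisms}

Balkanski et al.\ (2022) prove that every monotone subadditive valuation admits a deterministic clock auction with ratio $O(\log n/\log\log n)$. Theorem~\ref{thm:lower} therefore gives the following.

\begin{corollary}
For XOS valuations, and for monotone subadditive valuations, the best worst-case ratio of deterministic clock auctions is $\Theta(\log n/\log\log n)$. The same holds for deterministic OSP mechanisms.
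\end{corollary}

The loss is due to obviousness, since ordinary dominant strategies allow a constant.

\begin{proposition}\label{prop:sealed}
Every XOS valuation admits a deterministic strategy-proof sealed-bid mechanism with ratio $6$.
\end{proposition}

We include a short proof so that the separation is self-contained, and claim no novelty for it. It maximizes a potential, in the spirit of Anagnostides et al.\ (2026), and treats the best single seller separately, as in Singer (2010).

\section{Randomized Clock Auctions}\label{sec:random}

The adversary above reacts to the buyer's choices. When costs are fixed before she draws her random choices, the separation disappears.

\begin{theorem}\label{thm:upper}
Every XOS valuation admits a randomized clock auction with ratio $2^{30}$.
\end{theorem}

We have not optimized the constant, and the auction uses exhaustive search. We do not know whether the theorem extends to all subadditive valuations.

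\subsection{The Auction}

The main component is a procedure that takes a group $M\subseteq N$ and a target value $\tau>0$. Let $K=2^{20}$ and $J=\lceil\log_Kn\rceil$. The procedure makes three independent random choices.
\begin{enumerate}
\item It draws $r$ uniformly from $\{0,\dots,19\}$ and sets prices $\pi_t=2^{-r}K^{-t}$ for $t=1,\dots,J$.
\item For each $t$, it draws an independent uniformly random ranking of all subsets of $M$. The set $W$ of rank $k$ has \emph{length} $\ell_t(W)=\ln(k(k+1))$. Note that $\sum_We^{-\ell_t(W)}\le1$.
\item It draws independent fair bits $(\sigma_i)_{i\in M}$. Sellers with $\sigma_i=1$ are \emph{sampled}: they are offered $\pi_1,\dots,\pi_J$ in turn and are never hired. The others are \emph{contenders}.
\end{enumerate}
In round $t=1,\dots,J$, the buyer selects $W_t\subseteq M$ and offers $\pi_t$ to the remaining contenders in $W_t$. Other contenders keep their prices. After round $J$ she hires the most valuable affordable set of remaining contenders.

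It remains to specify $W_t$. A \emph{plan} consists of a sequence $(W_1,\dots,W_J)$, a clause $a$, and a set $S\subseteq\bigcup_tW_t$ such that
\[
c_i\le\pi_{j(i)}\ \text{ for all }i\in S,\qquad\sum_{i\in S}\pi_{j(i)}\le1,
\]
where $j(i)$ is the last $t$ with $i\in W_t$. Put
\[
b_i=\min\{a_i/\tau,\pi_{j(i)}\},\qquad
\theta_t(j)=1-\sum_{k=t+1}^{j}\frac{\pi_j}{4\pi_k}\in[\tfrac12,1].
\]
The \emph{score} of the plan at date $t\in\{0,\dots,J\}$ is
\begin{equation}\label{eq:score}
\sum_{i\in S:\,j(i)\le t}b_i(1-\sigma_i)
+\sum_{i\in S:\,j(i)>t}\theta_t(j(i))\,b_i\sigma_i
-16\sum_{k=1}^J\pi_k\ell_k(W_k).
\end{equation}
Contenders count for past rounds, and sampled sellers stand in, at a discount, for future rounds.

For a sequence $w$ of at most $J$ sets, let $V_t(w)$ be the highest date-$t$ score among plans that begin with $w$. In round $t$, the buyer selects $W_t$ to maximize $V_{t-1}(W_1,\dots,W_t)$. She has the information to do so. Sellers who contribute zero to \eqref{eq:score} can be dropped from $S$, and each other seller is either sampled or a contender whose response to $\pi_{j(i)}$ is already known.

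\subsection{A Twofold Ranking of Truth and Forecast}

Round $t$ replaces the forecast $V_{t-1}$ by $V_t$. These may be attained by unrelated clauses, and neither dominates the other state by state. They can, however, be separated by a constant.

\begin{lemma}\label{lem:twofold}
Fix the costs, $r$, the rankings, a sequence $w=(W_1,\dots,W_t)$, and the bits of sellers outside $W_t$. Let $\lambda=1/(4\pi_t)$. Taking expectations over the bits in $W_t$,
\[
-\frac1\lambda\ln\E e^{-\lambda V_t(w)}\ \ge\ \frac1\lambda\ln\E e^{\lambda V_{t-1}(w)}.
\]
\end{lemma}

Let $R(\mu)$ be the relative entropy of $\mu$ with respect to fair bits. By the Gibbs variational formula, the lemma reads
\[
\min_\mu\Big\{\int V_t(w)\,d\mu+\frac{R(\mu)}\lambda\Big\}
\ \ge\
\max_\mu\Big\{\int V_{t-1}(w)\,d\mu-\frac{R(\mu)}\lambda\Big\}.
\]
This is the weak form of \eqref{eq:twofold}, with a penalty on priors in place of the sets $C$ and $D$.

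Choosing $w$ after seeing the sample distorts the distribution of the bits, but the length of $w$ bounds the distortion. Short sequences suffice, because the expensive sellers who need shielding are far fewer than the cheap sellers the budget can pay for.

\appendix
\section{Appendix: Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We use Hoeffding's (1963) inequality for sampling without replacement. If $T$ is a uniformly random $s$-element subset of a finite set $D$, then for every set $E$ and $\epsilon>0$,
\begin{equation}\label{eq:hoeffding}
\Pr\Big[\frac{|T\cap E|}{s}>\frac{|D\cap E|}{|D|}+\epsilon\Big]\le e^{-2\epsilon^2s}.
\end{equation}

\subsubsection{The Valuation}

Let $L$ be a large even integer, let $q=L^4$, and let $G$ be a set of size $q^{2L+3}$. We build a rooted tree of depth $L$. Every node $x$ has a \emph{pool} $U_x$, and the pool of the root is $G$. A node $x$ of depth $k\ge1$ with parent $z$ also has a \emph{team} $T_x$, and
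\[
T_x,U_x\subseteq U_z,\qquad|T_x|=q^k,\qquad|U_x|=|U_z|/q.
\]
A \emph{rival} of $x$ is a sibling of $x$ or of an ancestor of $x$.

\begin{claim}\label{cl:tree}
The tree can be chosen so that, for every node $z$ of depth less than $L$:
\begin{enumerate}
\item[(i)] if $x$ is a child of $z$ and $y$ is a rival of $z$, then $|T_x\cap U_y|\le|T_x|/L$;
\item[(ii)] if $D\subseteq U_z$ and $|D|\ge|U_z|/(2L)$, then $z$ has $q$ children whose pools partition $U_z$ and who share a team contained in $D$.
\end{enumerate}
\end{claim}

\begin{proof}
We build the tree depth by depth. A node of depth $k-1$ will have at most $q|G|^{q^k}$ children. By induction, there are then at most $B_k=|G|^{2q^k}$ nodes of depth at most $k$. For large $L$,
\begin{equation}\label{eq:count}
\ln B_k=8(2L+3)q^k\ln L<\frac{q^{k+1}}{2L^2}.
\end{equation}
We maintain, for each node $x$ of depth $k$ and each rival $y$ of $x$,
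\begin{equation}\label{eq:overlap}
|U_x\cap U_y|\le\frac{k+1}{q}\,|U_x|.
\end{equation}

Let $z$ have depth $k-1$. Call $T\subseteq U_z$ \emph{admissible} if $|T|=q^k$ and $|T\cap U_y|\le q^k/L$ for all rivals $y$ of $z$. For each admissible $T$ in turn, partition $U_z$ into $q$ equal parts so that
\[
\frac{|U\cap U_y|}{|U|}\le\frac{|U_z\cap U_y|}{|U_z|}+\frac1q
\]
for every part $U$ and every node $y$ created so far. Such a partition exists. Each part has at least $q^{L+3}$ elements, so by \eqref{eq:hoeffding} and \eqref{eq:count} a random partition fails with probability at most $qB_Le^{-2q^{L+1}}<1$. Create $q$ children of $z$, with team $T$ and these parts as pools. This gives (i).

For rivals inherited from $z$, \eqref{eq:overlap} follows by induction. Two sibling pools from the same partition are disjoint. Two from different partitions have equal size and share at most a fraction $2/q$ of their elements. So \eqref{eq:overlap} holds.

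For (ii), note that $|D|\ge q^k$. By \eqref{eq:overlap}, each rival $y$ of $z$ satisfies
\[
\frac{|D\cap U_y|}{|D|}\le\frac{2Lk}{q}\le\frac1{2L}.
\]
By \eqref{eq:hoeffding} and \eqref{eq:count}, a random $q^k$-element subset of $D$ fails to be admissible with probability at most $B_{k-1}e^{-q^k/(2L^2)}<1$.
\end{proof}

The sellers form $q^{L+1}$ disjoint copies of $G$, so there are $L^{12L+16}$ of them. For each copy, and each path $y_1,\dots,y_L$ from a child of the root to a leaf, there is a clause
\begin{equation}\label{eq:clause}
a(S)=\sum_{k=1}^Lq^{-k}\,|S\cap T_{y_k}|,
\end{equation}
with the teams taken in that copy. Let $v$ be the maximum of these clauses. We only use the costs
\[
\gamma_k=\frac1{Lq^k},\qquad k=1,\dots,L.
\]

\subsubsection{The Adversary}

Fix a deterministic OSP mechanism. We walk down its game tree. At the current node $h$, we keep a nonempty set $\Gamma_i\subseteq\Theta_i(h)$ of \emph{candidate} costs for each seller. These sets only shrink.

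Each copy has a stage $j\le L$, a path $x_0,\dots,x_{j-1}$ starting at the root $x_0$, and a set $A\subseteq U_{x_{j-1}}$ of \emph{open} sellers. Open sellers have $\Gamma_i=\{\gamma_j,\dots,\gamma_L\}$, and all others have a single candidate. Initially $j=1$ and everyone is open.

Suppose $i$ moves at $h$. If all his candidates take the same action, we follow it. Otherwise $i$ is open, his copy is at a stage $j<L$, and Lemma~\ref{lem:split} leaves two cases.
\begin{enumerate}
\item[(a)] He is hired in every state at cost $\gamma_L$. Fix $c_i=\gamma_L$ and call him \emph{contracted}. Fix the cost of every other open seller in his copy at $\gamma_j$. The copy is now \emph{closed} and has no open sellers.
\item[(b)] Otherwise, he is hired in no state at cost $\gamma_j$. Fix $c_i=\gamma_j$, call him \emph{lost}, and remove him from $A$.
\end{enumerate}
In both cases we follow the action of $c_i$.

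Stage $j$ ends when exactly $|U_{x_{j-1}}|/(2L)$ sellers of the copy have been lost during it. This number is an integer, since $L$ is even. Apply Claim~\ref{cl:tree}(ii) to these sellers. Among the resulting $q$ children, choose $x_j$ so that the density of $A$ in $U_{x_j}$ is at least its density in $U_{x_{j-1}}$. Fix the costs in $A\setminus U_{x_j}$ at $\gamma_j$. Replace $A$ by $A\cap U_{x_j}$, delete $\gamma_j$ from its members' candidates, and begin stage $j+1$.

Thus $T_{x_j}$ consists of lost sellers with cost $\gamma_j$. Moreover, in a copy that is not closed, the density of $A$ in the current pool is always at least $1-j/(2L)\ge1/2$.

The walk ends at a terminal node with some hired set $H$. Every profile of remaining candidates leads to this node, and so passes through all earlier nodes of the walk. Hence contracted sellers belong to $H$ and lost sellers do not. Let $c^+$ and $c^-$ be the profiles of largest and smallest remaining candidates.

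\subsubsection{The Two Evaluations}

\begin{claim}
$v(H)\le4$.
\end{claim}

\begin{proof}
Fix a copy, with final stage $j$, and a clause \eqref{eq:clause} in it. The clause gives $H$ the amount $q^{-k}$ for each pair $(i,k)$ with $i\in H\cap T_{y_k}$. The contracted seller, if there is one, contributes at most $\sum_kq^{-k}\le1$.

For every other seller in the copy, write $c_i^+=\gamma_{m(i)}$. He was open during stage $m(i)$, so $m(i)\le j$ and $i\in U_{x_{m(i)-1}}$. His pairs with $k>m(i)$ contribute at most $2q^{-m(i)-1}\le c_i^+$. Since $c^+(H)\le1$, all such pairs together contribute at most $1$.

The pairs with $k\le m(i)$ contribute at most
\[
\sum_{k=1}^jq^{-k}\,|H\cap T_{y_k}\cap U_{x_{k-1}}|.
\]
Let $d$ be the first index in $\{1,\dots,j-1\}$ with $y_d\ne x_d$, or $d=j$ if there is none. Terms with $k<d$ vanish, because $T_{y_k}=T_{x_k}$ consists of lost sellers. The term $k=d$ is at most $1$. If $d<k\le j$, then $x_d$ is a rival of $y_{k-1}$ and $U_{x_{k-1}}\subseteq U_{x_d}$, so the term is at most $1/L$ by Claim~\ref{cl:tree}(i). The displayed sum is therefore at most $2$.
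\end{proof}

\begin{claim}
$\OPT(c^-)\ge L$.
\end{claim}

\begin{proof}
Each contracted seller is paid at least $\gamma_L$, so at most $Lq^L<q^{L+1}$ copies are closed. Take a copy that is not closed, with final stage $j$ and open set $A$.

Extend its path as follows. For $k=j,\dots,L$, apply Claim~\ref{cl:tree}(ii) to $A\cap U_{x_{k-1}}$. This gives a child $x_k$ such that $T_{x_k}\subseteq A$ and $A$ still has density at least $1/2$ in $U_{x_k}$.

Under $c^-$, members of $T_{x_k}$ cost $\gamma_k$ if $k<j$, and $\gamma_L\le\gamma_k$ if $k\ge j$. The union of the $L$ teams therefore costs at most $\sum_kq^k\gamma_k=1$. The clause of this path gives it value $L$.
\end{proof}

By \eqref{eq:buyer}, the ratio is at least $L/4$. Given $n$, take the largest even $L$ with $L^{12L+16}\le n$, and add worthless sellers with the single candidate cost $1$. Then $L=(1/12+o(1))\ln n/\ln\ln n$, which gives the theorem. \QED

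\subsection{Proof of Theorem \ref{thm:upper}}

We use the following case of Maurey's (1991) convex property $(\tau)$. If $\sigma$ is uniform on $\{0,1\}^d$ and $\psi\colon\R^d\to\R$ is convex, then, with the Euclidean norm,
\begin{equation}\label{eq:maurey}
\E\exp\Big(\inf_{y\in\R^d}\big\{\psi(y)+\tfrac14\|y-\sigma\|^2\big\}\Big)\cdot\E e^{-\psi(\sigma)}\le1.
\end{equation}

\subsubsection{Proof of Lemma \ref{lem:twofold}}

Write $\sigma$ for the vector of bits in $W_t$. The set of plans does not depend on $\sigma$, and in a plan beginning with $w$, every $i\in W_t$ has $j(i)\ge t$.

For $x,y\in\R^{W_t}$, modify the date-$t$ score by replacing, for each $i\in W_t$, the factor $1-\sigma_i$ in the first sum by $x_i$ and the factor $\sigma_i$ in the second sum by $y_i$. Let $\Psi(x,y)$ be the maximum of the modified score over plans beginning with $w$. Then $V_t(w)=\Psi(\mathbf1-\sigma,\sigma)$. The function $\varphi(y)=\Psi(y,y)$ is convex, being a maximum of affine functions.

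We first show that
\begin{equation}\label{eq:swap}
\E e^{-\lambda V_t(w)}\le\E e^{-\lambda\varphi(\sigma)}.
\end{equation}
Fix all arguments of $\Psi$ except $(x_i,y_i)$. Each plan involves at most one of these two variables, with a nonnegative coefficient. Hence
\[
\Psi(1,1)=\max\{\Psi(1,0),\Psi(0,1)\},\qquad
\Psi(0,0)\le\min\{\Psi(1,0),\Psi(0,1)\}.
\]
So $\E e^{-\lambda\Psi}$ does not increase when $(x_i,y_i)$ changes from being uniform on $\{(0,0),(1,1)\}$ to being uniform on $\{(1,0),(0,1)\}$. Changing one seller at a time gives \eqref{eq:swap}.

Now fix $\sigma$ and a plan attaining $V_{t-1}(w)$. After dropping sellers who contribute zero, we have $\sigma_i=1$ on $S\cap W_t$. Let $\beta_i=\theta_t(j(i))b_i$ on $S\cap W_t$, and $\beta_i=0$ elsewhere in $W_t$. We have $\theta_t(t)=1$, and $\theta_t(j)-\theta_{t-1}(j)=\lambda\pi_j$ for $j\ge t$. Sellers outside $W_t$ have $j(i)\ne t$, so their contributions do not fall between dates $t-1$ and $t$. Evaluating $\varphi$ with this plan therefore gives
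\[
\varphi(y)\ge V_{t-1}(w)+\lambda\sum_{i\in S\cap W_t}\pi_{j(i)}b_i+\langle\beta,y-\sigma\rangle .
\]
Since $\beta_i^2\le\pi_{j(i)}b_i$, it follows that for every $y$,
\[
\lambda\varphi(y)+\tfrac14\|y-\sigma\|^2
\ge\lambda V_{t-1}(w)+\big\|\lambda\beta+\tfrac12(y-\sigma)\big\|^2
\ge\lambda V_{t-1}(w).
\]
Apply \eqref{eq:maurey} to $\psi=\lambda\varphi$ and use \eqref{eq:swap}. We obtain $\E e^{\lambda V_{t-1}(w)}\cdot\E e^{-\lambda V_t(w)}\le1$, which is the lemma. \QED

\subsubsection{The Value of the Procedure}

Let $H$ be the set hired by the procedure of Section~\ref{sec:random}. Write $V_0$ for the highest date-$0$ score over all plans.

\begin{claim}\label{cl:forecast}
$\E v(H)\ge\tau\,\E V_0$.
\end{claim}

\begin{proof}
Condition on $r$ and the rankings. For a fixed $w=(W_1,\dots,W_t)$, put
\[
Z(w)=\frac{V_{t-1}(w)-V_t(w)}{8\pi_t},\qquad\ell(w)=\sum_{k\le t}\ell_k(W_k).
\]
Lemma~\ref{lem:twofold} and the Cauchy--Schwarz inequality give $\E e^{Z(w)}\le1$. This holds conditionally on the bits outside $W_t$, and hence unconditionally.

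Let $w_t$ be the random sequence selected in the first $t$ rounds. Summing over all sequences $w$ of $t$ sets,
\[
\E e^{Z(w_t)-\ell(w_t)}\le\sum_we^{-\ell(w)}\,\E e^{Z(w)}\le1.
\]
By Jensen's inequality, $\E Z(w_t)\le\E\ell(w_t)$. The selection rule gives $V_{t-1}(w_t)=V_{t-1}(w_{t-1})$, so
\[
\E V_{t-1}(w_{t-1})\le\E V_t(w_t)+8\pi_t\,\E\ell(w_t).
\]
Sum over $t$ and use $\sum_{t\ge k}\pi_t\le2\pi_k$. With $W_k$ now denoting the selected sets,
\[
\E V_0\le\E\Big[V_J(w_J)+16\sum_k\pi_k\ell_k(W_k)\Big].
\]
By \eqref{eq:score}, the expression in brackets equals $\sum_{i\in S}b_i$ for some clause and some affordable set $S$ of remaining contenders. It is therefore at most $v(H)/\tau$.
\end{proof}

\begin{claim}\label{cl:initial}
Suppose $v(\{i\})\le\tau/(6K)$ for all $i$, and some $O\subseteq M$ has $c(O)\le1$ and $v(O)\ge\tau$. Then $\E V_0\ge1/3000$.
\end{claim}

\begin{proof}
Let the clause $a$ attain $v(O)$. For $i\in O$, put $\alpha_i=a_i/a(O)$ and $z_i=c_i+\alpha_i+1/n$. Then $\alpha(O)=1$, $\alpha_i\le a_i/\tau\le1/(6K)$, and $z(O)\le3$.

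At most $3K$ sellers in $O$ have $z_i>1/K$, and their total $\alpha$-weight is at most $1/2$. Pack the others, one at a time, into groups of $z$-weight at most $1/2$. Every group but the last has $z$-weight above $1/2-1/K>3/7$, so there are at most seven groups. One of them, $O'$, has $\alpha(O')\ge1/14$. Define
\[
O_t=\{i\in O':\pi_t/2<z_i\le\pi_t\},\qquad P_t=\bigcup_{k<t}O_k.
\]
Then $\sum_t\pi_t|O_t|\le2z(O')\le1$. Each $i\in O'$ has $1/n\le z_i\le1/K$, so he belongs to $\bigcup_tO_t$ for exactly one value of $r$.

Fix $r$. Let $W_t^*$ be the first set in ranking $t$ that is disjoint from $P_t$. It is uniform among the subsets of $M\setminus P_t$, and its expected rank is
\[
\frac{2^{|M|}+1}{2^{|M|-|P_t|}+1}\le2^{|P_t|}.
\]
Since $\ln(k(k+1))\le\ln2+2\ln k$, Jensen's inequality gives $\E\ell_t(W_t^*)\le1+2|P_t|$. Also $\sum_t\pi_t\le2/K$, and
\[
\sum_t\pi_t|P_t|=\sum_k|O_k|\sum_{t>k}\pi_t\le\frac2K\sum_k\pi_k|O_k|\le\frac2K.
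\]
So the sequence $(W_1^*,\dots,W_J^*)$ incurs an expected penalty of at most $96/K$ in \eqref{eq:score}.

Take this sequence, the clause $a$, and $S=\bigcup_t(O_t\cap W_t^*)$. A seller $i\in O_t\cap W_t^*$ belongs to no later $W_k^*$, so $j(i)=t$. As $c_i\le z_i\le\pi_t$, this is a plan, and $b_i\ge\alpha_i$. A member of $O_t$ is both in $W_t^*$ and sampled with probability $1/4$, and $\theta_0\ge1/2$. Averaging over $r$,
\[
\E V_0\ge\frac1{20}\cdot\frac1{14}\cdot\frac18-\frac{96}{2^{20}}>\frac1{3000}.\qedhere
\]
\end{proof}

\subsubsection{Choosing the Target}

We finish with a standard sampling step, as in Bei et al.\ (2017). Let $i^*$ maximize $v(\{i\})$. With probability $1/2$, hire $i^*$ at price $1$.

Otherwise, place each seller independently in a pilot group $Q$ with probability $1/2$. Lower the prices in $Q$ in steps of $1/n$ down to $0$. The last price $\hat c_i$ that $i\in Q$ accepts satisfies $c_i\le\hat c_i\le c_i+1/n$. Set
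\[
\tau=\tfrac1{12}\max\{v(S):S\subseteq Q,\ \hat c(S)\le2\}.
\]
If $\tau>0$, run the procedure on $M=N\setminus Q$, and otherwise hire nobody. Every realization of the random choices is a deterministic clock auction.

Write $\OPT=\OPT(c)$. A set of cost at most $2$ splits into three sets of cost at most $1$: a maximal affordable initial segment, the next seller, and the rest. Hence $\tau\le\OPT/4$.

If $v(\{i^*\})\ge\OPT/(288K)$, the expected value is at least $\OPT/(576K)\ge2^{-30}\OPT$.

Otherwise, let $O$ be optimal and let the clause $a$ attain $v(O)$. The variable $a(O\cap Q)$ has mean $\OPT/2$ and variance at most $v(\{i^*\})\OPT/4$. By Chebyshev's inequality, with probability at least $1/2$ both $a(O\cap Q)$ and $a(O\cap M)$ are at least $\OPT/4$. In that event $\tau\ge\OPT/48$, so the hypotheses of Claim~\ref{cl:initial} hold for $O\cap M$. By Claims~\ref{cl:forecast} and~\ref{cl:initial}, the expected value is at least
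\[
\frac12\cdot\frac12\cdot\frac{\OPT}{48}\cdot\frac1{3000}\ge2^{-30}\OPT.
\]
\QED

\subsection{Other Proofs}

\subsubsection{Proof of Lemma \ref{lem:split}}

Suppose that $\gamma<\gamma'$ take different actions at $h$, and that $\gamma$ is not hired in some state. Then $\inf f_{\gamma,\gamma}\le0$, so \eqref{eq:osp} gives $f_{\gamma,\gamma'}\le0$ in every state. In a state where $\gamma'$ is hired, $f_{\gamma,\gamma'}\ge\gamma'-\gamma>0$. Hence $\gamma'$ is never hired.

Now suppose $\min\Gamma$ is not hired in some state, and pick $\gamma\in\Gamma$ with a different action. By the first paragraph, $\gamma$ is never hired. The action of $\max\Gamma$ differs from that of $\min\Gamma$ or from that of $\gamma$. In either case, the first paragraph shows that $\max\Gamma$ is never hired. \QED

\subsubsection{Proof of Proposition \ref{prop:sealed}}

Let $i^*$ maximize $v(\{i\})$. Let $S^*$ maximize
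\[
\Phi(S)=v(S)\prod_{i\in S}(1-c_i)
\]
over $S\subseteq N\setminus\{i^*\}$, with ties broken by a fixed order. If $\Phi(S^*)>v(\{i^*\})$, hire $S^*$. Otherwise hire $i^*$, whose report is ignored, and pay him $1$.

If a hired member of $S^*$ lowers his report, the potentials of all sets containing him are multiplied by a common factor above one. So the same set is hired. The rule is thus monotone. Paying each hired seller the supremum of the reports at which he is hired makes it strategy-proof and covers his cost.

By the same observation, every report $c_i'\ge c_i$ at which $i\in S^*$ is hired leads to the same set $S^*$. Comparing it with $S^*\setminus\{i\}$ gives $v(S^*)(1-c_i')\ge v(S^*\setminus\{i\})$. If the clause $a$ attains $v(S^*)$, then $v(S^*\setminus\{i\})\ge v(S^*)-a_i$, so $c_i'\le a_i/v(S^*)$. The payments therefore total at most $1$.

An optimal set has at most one seller with cost above $1/2$. Remove him and $i^*$, and call the rest $T$. Since $1-x\ge4^{-x}$ on $[0,1/2]$, we have $\Phi(T)\ge v(T)/4$. Hence $\OPT(c)\le2v(\{i^*\})+4\Phi(S^*)\le6v(H)$. \QED

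\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anagnostides, I., K. Bhawalkar, C. Liaw, A. Mehta, G. Velegkas and W. Zheng (2026). From compensation design to budget-feasible mechanisms: A constant approximation for subadditive valuations. arXiv:2608.04337.

Balkanski, E., P. Garimidi, V. Gkatzelis, D. Schoepflin and X. Tan (2022). Deterministic budget-feasible clock auctions. \emph{SODA}.

Bei, X., N. Chen, N. Gravin and P. Lu (2017). Worst-case mechanism design via Bayesian analysis. \emph{SIAM Journal on Computing} 46.

Chen, N., N. Gravin and P. Lu (2011). On the approximability of budget feasible mechanisms. \emph{SODA}.

D\"utting, P., V. Gkatzelis and T. Roughgarden (2017). The performance of deferred-acceptance auctions. \emph{Mathematics of Operations Research} 42.

Dwork, C., V. Feldman, M. Hardt, T. Pitassi, O. Reingold and A. Roth (2015). Generalization in adaptive data analysis and holdout reuse. \emph{NIPS}.

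Echenique, F., M. Miyashita, Y. Nakamura, L. Pomatto and J. Vinson (2022). Twofold multiprior preferences and failures of contingent reasoning. \emph{Journal of Economic Theory} 202. arXiv:2012.14557.

Feldman, M., V. Gkatzelis, N. Gravin and D. Schoepflin (2022). Bayesian and randomized clock auctions. arXiv:2202.09291.

Han, K. and P. Lu (2026). Improved budget-feasible mechanisms for submodular valuations: Beating 4 deterministically in linear time. arXiv:2612.47310.

H\aa stad, J. and A. Wigderson (2007). The randomized communication complexity of set disjointness. \emph{Theory of Computing} 3.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58.

Li, S. (2017). Obviously strategy-proof mechanisms. \emph{American Economic Review} 107.

Mackenzie, A. (2020). A revelation principle for obviously strategy-proof implementation. \emph{Games and Economic Behavior} 124.

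Maurey, B. (1991). Some deviation inequalities. \emph{Geometric and Functional Analysis} 1.

Milgrom, P. and I. Segal (2020). Clock auctions and radio spectrum reallocation. \emph{Journal of Political Economy} 128.

\emph{Obviously strategyproof binary allocation: The power of two directions} (2026). arXiv:2612.30975.

Ron, S. (2024). Impossibilities for obviously strategy-proof mechanisms. \emph{SODA}. arXiv:2311.02589.

Ron, S. and D. Schoepflin (2025). On the power of randomization for obviously strategy-proof mechanisms. arXiv:2502.11148.

Singer, Y. (2010). Budget feasible mechanisms. \emph{FOCS}.

\emph{Tight approximation bounds for clock auctions} (2026). arXiv:2612.15114.

\endgroup
\end{document}
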